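\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathsf{C}}

\begin{document}

\sloppy

\title{A Short Proof of the Fundamental Limit of Dynamic Cell Association}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear interference network is studied in which every link is erased independently with probability $p$, and every message is placed at one transmitter before the erasures are known. By a theorem of Seyfi, Karacora and El Gamal, first announced by El Gamal and Veeravalli, the average per user Degrees of Freedom (DoF) is the largest of three explicit functions of $p$, and is attained by TDMA. A short and self-contained proof is given. A two-user bound shows that serving the users greedily is optimal in every realization. The probability of being served then obeys a first-order affine recursion, whose solution evaluates all message assignments by one formula. That formula is bi-affine, so that maximizing it reduces to checking the corners of a square. The proof also determines the optimal average DoF of every finite network to within an additive constant, and gives the two values of $p$ at which the best assignment changes.
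\end{abstract}

\section{Introduction}
Shadow fading changes the connectivity of a wireless network faster than its backhaul can be rearranged. The choice of a base station for each user must then rest on the statistics of the topology, while the transmission schedule may still adapt to each realization. El Gamal and Veeravalli~\cite{EV} and Seyfi, Karacora and El Gamal~\cite{SKE} studied this problem in Wyner's linear network~\cite{Wyner} with random link erasures. The main characterization in~\cite{SKE}, stated there as Theorems~1 and~2, gives the average per user Degrees of Freedom (DoF) at every erasure probability when each message is held by one transmitter. One of three periodic message assignments is always optimal, and nothing is gained over orthogonal TDMA.

Our aim is a simpler proof of this result. The existing proof has three parts: a separate schedule for each candidate assignment, a comparison of the candidates with several infinite families of competitors, and an information-theoretic converse adapted to each family. We use a single schedule for all assignments. Its converse involves two users at a time, and its average performance has a closed form from which the three candidates can be read off.

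\subsection{Motivating Example}
Take three users, with messages $W_1$ and $W_2$ at transmitter $1$ and $W_3$ at transmitter $2$. Transmitter $j$ can reach receivers $j$ and $j+1$, and each link survives with probability $q=1-p$. Visit the users in order, and serve a user if its link survives and it does not conflict with the user just served. User $1$ is served with probability $x_1=q$. User $2$ shares a transmitter with user $1$, so it is served with probability $x_2=q(1-x_1)$. User $3$ conflicts with user $2$ only if receiver $2$ hears transmitter $2$, so $x_3=q(1-qx_2)$. The average number of served users is
\[
x_1+x_2+x_3=2q+pq(1-q^2).
\]
No coding scheme does better. A user that has a link and is not served can be paired with the served user that blocked it, and such a pair has one DoF in total. We will see that both the recursion and the pairing apply without change to every assignment.

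\subsection{Document Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:cell} contains three lemmas, the theorem, and a discussion of its consequences. Section~\ref{sec:conclusion} concludes.

\subsection{Related Work}
The theorem and the three optimal assignments are due to~\cite{EV,SKE}. Those papers give essentially the same proof, and we know of no other. Our references to them concern their arXiv texts. They encode assignments by ternary strings, and analyze each candidate through a priority rule that is then corrected on certain atomic subnetworks. The remaining strings are compared with the candidates according to their form and parity. One string is worked out, and the other cases are left to analogy; one of the estimates obtained in this way is in fact false (Remark~\ref{rem:gap}). Optimality among TDMA schemes is imported from~\cite{MJ}, and the general converse relies on a signal reconstruction lemma from~\cite{EAV}. We use none of these results. We do keep from~\cite{EV,SKE} the idea of cutting the network at transmitters that hold no message.

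The left-to-right greedy schedule is that of Maleki and Jafar~\cite{MJ}, who proved it optimal for one-dimensional convex networks in which the transmitters know only the topology. A greedy rule also appears in~\cite{SKE}, for cooperative zero-forcing. Message conflict graphs are a standard tool in this area; see~\cite{YSJG}. Here the transmitters know the channel coefficients, and for this reason we prove the converse directly. The two-user bound that we need is the classical genie argument, as used for example in~\cite{CJ,ETW}, and certifying an independent set of a path by a cover with edges and vertices is elementary graph theory. What we add is the recursion for the greedy schedule, the resulting formula~\eqref{eq:F} for all assignments, and its maximization.

\section{System Model and Notation}\label{sec:model}
The model is that of~\cite{SKE}. There are $K$ transmitters and $K$ receivers, each with one antenna. Receiver $i$ wants the message $W_i$, and the messages are independent and uniformly distributed. We write $q=1-p$ throughout.

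\subsection{Channel Model}
In time slot $t$, receiver $i$ observes
\begin{equation}
Y_i(t)=H_{i,i-1}(t)X_{i-1}(t)+H_{i,i}(t)X_i(t)+Z_i(t),
\end{equation}
where the first term is absent for $i=1$, and the $Z_i(t)$ are independent complex Gaussian noises of unit variance. Each transmitter has average power at most $P$.

Each link is erased for a whole block of slots with probability $p$, independently of the other links. The pattern of erasures is called a \emph{realization}. On surviving links, the coefficients are independent copies of a random variable $H$ with a continuous distribution. All nodes know all coefficients. Receiver $i$ \emph{hears} transmitter $j$ if $j\in\{i-1,i\}$ and the link between them survives.

We make explicit the customary condition $\E\,|\log|H||<\infty$. It is only a convenience: Remark~\ref{rem:tail} reduces it to $\E\log(1+|H|^2)<\infty$, without which even one link has infinite capacity.

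\subsection{Message Assignment}
An \emph{assignment} gives each message to at most one transmitter, its \emph{carrier}, and does not depend on the realization. This is the case $M=1$ of~\cite{SKE}. A transmitter may carry several messages. Its signal is a function of these messages and of the channel coefficients.

\subsection{Degrees of Freedom}
Fix an assignment and a realization. Rates $R_1,\ldots,R_K$ are achievable if all error probabilities vanish as the block length grows, for almost all values of the surviving coefficients. With $C_\Sigma(P)$ the supremum of the achievable sum rates, the sum DoF is $\eta=\limsup_{P\to\infty}C_\Sigma(P)/\log P$. Let $\eta_p(K)$ be the maximum, over all assignments, of the mean of $\eta$ over realizations. The average per user DoF is
\begin{equation}
\tau_p(M=1)=\lim_{K\to\infty}\frac{\eta_p(K)}{K}.
\end{equation}
The existence of the limit will be part of the proof.

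\subsection{Interference Avoidance Schemes}
\begin{defn}
A user is \textbf{enabled} if its receiver hears the carrier of its message. Two enabled users \textbf{conflict} if the receiver of one of them hears the carrier of the other.
\end{defn}
An orthogonal TDMA scheme selects enabled users, no two of which conflict, and transmits only their messages. Each selected user has a transmitter to itself and sees no interference, so it obtains one DoF from a point-to-point code. We write $\tau_p^{(\mathrm{TDMA})}$ for the average per user DoF when only these schemes are allowed.

\section{Cell Association}\label{sec:cell}
We first find the sum DoF of each realization, then average it, and finally maximize over assignments. The following lemma contains all the information theory in the converse.

\begin{lem}\label{lem:pair}
Fix an assignment and a realization. A user that is not enabled has rate zero. The rate of any one user, and the sum of the rates of any two conflicting users, are at most $\log P+o(\log P)$.
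\end{lem}
\begin{proof}
Signals denote their values over $n$ slots, and $\mathcal H$ denotes the coefficients. If user $u$ is not enabled, then $Y_u$ is independent of $W_u$, and so $R_u=0$.

For any receiver $v$, put $\gamma=|H_{v,v-1}|^2+|H_{v,v}|^2$, and let $\pi$ be the total power of its adjacent transmitters in a given slot, conditioned on $\mathcal H$. The Gaussian entropy bound, the inequality $1+\gamma\pi\le(1+\gamma)(1+\pi)$, and Jensen's inequality give
\begin{equation}\label{eq:one}
h(Y_v\mid\mathcal H)-h(Z_v)\le\sum_{t=1}^n\E\log\bigl(1+\gamma(t)\pi(t)\bigr)\le n\bigl(\log(1+2P)+O(1)\bigr).
\end{equation}
By Fano's inequality, this proves the bound for one user.

Now let $u$ and $v$ conflict, with receiver $v$ hearing the carrier $j$ of $W_u$. Let $\mathcal G$ consist of $\mathcal H$ and all messages other than $W_u$ and $W_v$. Fano's inequality and the chain rule give
\begin{align}
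n(R_u+R_v)-o(n)&\le I(W_v;Y_v\mid\mathcal G)+I(W_u;Y_u,Y_v\mid W_v,\mathcal G)\nonumber\\
&=I(W_u,W_v;Y_v\mid\mathcal G)+I(W_u;Y_u\mid Y_v,W_v,\mathcal G).\label{eq:two}
\end{align}
The first term of~\eqref{eq:two} is bounded by~\eqref{eq:one}. In the second term, $W_v$ and $\mathcal G$ determine every transmit signal except $X_j$. After subtracting the known signals, $Y_u$ and $Y_v$ become $AX_j+Z_u$ and $BX_j+Z_v$, where $A=H_{u,j}$ and $B=H_{v,j}\ne0$. We subtract $A/B$ times the latter from the former, slot by slot, and find that the second term is at most
\[
h\Bigl(Z_u-\tfrac{A}{B}Z_v\Bigm|\mathcal H\Bigr)-h(Z_u)=n\,\E\log\bigl(1+|A/B|^2\bigr).
\]
The last expectation is finite and does not depend on $P$.
\end{proof}

The carrier of an enabled user $i$ is $i-1$ or $i$, and is heard by no receiver outside $\{i-1,i,i+1\}$. Hence only consecutive users can conflict. This suggests the following \emph{greedy rule}: for $i=1,\ldots,K$ in turn, \emph{serve} user $i$ if it is enabled, unless user $i-1$ is served and conflicts with it.

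\begin{lem}\label{lem:greedy}
For every assignment and every realization, $\eta$ equals the number of served users, and is achieved by orthogonal TDMA.
\end{lem}
\begin{proof}
No two served users conflict, so TDMA gives each of them one DoF. Conversely, an enabled user that is not served conflicts with its predecessor, which is served. Pair these two users, and leave every other served user alone. This partitions the enabled users into groups with exactly one served user each. By Lemma~\ref{lem:pair}, each group has at most one DoF, and all other users have rate zero.
\end{proof}

If $W_i$ is at neither transmitter $i-1$ nor transmitter $i$, then no TDMA scheme ever sends it. Moving it to transmitter $i$ preserves every TDMA scheme, and so by Lemma~\ref{lem:greedy} does not decrease $\eta$. We may therefore describe an assignment by a word of length $K$, whose $i$th letter is $\D$ (direct) if $W_i$ is at transmitter $i$, and $\C$ (cross) if it is at transmitter $i-1$. The first letter is $\D$. Cutting the word between every $\C$ and a following $\D$ divides it into \emph{segments} $\D^a\C^b$. Here $a,b\ge1$, except that the last segment may have $b=0$.

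To evaluate a segment, we define
\begin{equation}\label{eq:s}
\tau=\frac{q}{1+q^2},\qquad s_j=q\sum_{k=0}^{j-1}(-q^2)^k=\tau\bigl(1-(-q^2)^j\bigr),\quad j\ge0.
\end{equation}
Thus $s_0=0$ and $s_{j+1}=q-q^2s_j$. In particular, $s_1=q$ and $s_2=q(1-q^2)$.

\begin{lem}\label{lem:segment}
The mean number of served users in a segment $\D^a\C^b$, with $a\ge1$ and $b\ge0$, is
\begin{equation}\label{eq:F}
F(a,b)=(a+b)\tau+g(a,b),\qquad\text{where}\quad g(a,b)=q\tau(s_a+s_b)-s_as_b.
\end{equation}
\end{lem}
\begin{proof}
Call the link from the carrier of $W_i$ to receiver $i$ the \emph{own link} of user $i$. The table shows when users $i$ and $i+1$ conflict if both are enabled, and the probability $c_i$ of that condition.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Letters & Own links & Condition for conflict & $c_i$\\
\hline\hline
$\D\D$ & $H_{i,i}$, $H_{i+1,i+1}$ & $H_{i+1,i}\ne0$ & $q$\\
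$\C\C$ & $H_{i,i-1}$, $H_{i+1,i}$ & $H_{i,i}\ne0$ & $q$\\
$\D\C$ & $H_{i,i}$, $H_{i+1,i}$ & always & $1$\\
$\C\D$ & $H_{i,i-1}$, $H_{i+1,i+1}$ & never & $0$\\
\hline
\end{tabular}
\end{center}
Order the links as $H_{1,1},H_{2,1},H_{2,2},H_{3,2},\ldots$. The own links occur in increasing order, and any link in the third column lies strictly between the two own links of its row. By induction, whether user $i$ is served depends only on the links up to its own. So three events are independent: that user $i$ is served, that the condition in the table holds, and that user $i+1$ is enabled. The probability $x_i$ that user $i$ is served therefore satisfies
\begin{equation}\label{eq:rec}
x_1=q,\qquad x_{i+1}=q(1-c_ix_i).
\end{equation}

By~\eqref{eq:rec}, every segment starts afresh from the value $q$, and its $\D$ users have probabilities $s_1,\ldots,s_a$. Its first $\C$ user has probability $s_1-qs_a$. Each further step multiplies the deviation from $s_j$ by $-q^2$, so the $j$th $\C$ user has probability $s_j-qs_a(-q^2)^{j-1}$. Summing, we get
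\begin{equation}\label{eq:sum}
F(a,b)=\sum_{j=1}^a s_j+\sum_{j=1}^b s_j-s_as_b.
\end{equation}
Finally, $s_j=\tau+q\tau\cdot q(-q^2)^{j-1}$ by~\eqref{eq:s}, so $\sum_{j=1}^m s_j=m\tau+q\tau s_m$ for all $m\ge0$. This turns~\eqref{eq:sum} into~\eqref{eq:F}.
\end{proof}

The three candidate assignments repeat the words $\D$, $\D\C\C$ and $\D\D\C\C$. In~\cite{SKE} they are called $(1)$, $(2,1,0)$ and $(1,2,1,0)$, after the number of messages at each transmitter. By~\eqref{eq:F} and~\eqref{eq:sum}, their per user values are
\begin{align}
\tau_p^{(1)}&=\lim_{a\to\infty}\frac{F(a,0)}{a}=\tau=\frac{q}{1+q^2},\label{eq:t1}\\
\tau_p^{(2)}&=\frac{F(1,2)}{3}=\frac{2s_1+(1-s_1)s_2}{3}=\frac23q+\frac13pq(1-q^2),\label{eq:t2}\\
\tau_p^{(3)}&=\frac{F(2,2)}{4}=\frac{2s_1+(2-s_2)s_2}{4}=\frac12q+\frac14q(1-q^2)(1+p+q^3).\label{eq:t3}
\end{align}
These are the three functions of~\cite{SKE}. The first appears there as the series $\frac q2+\frac12(1-q^2)^2\sum_{i\ge0}q^{4i+1}$, whose sum is $q/(1+q^2)$ for all $0\le q\le1$.

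\begin{thm}\label{thm:main}
For every $0\le p\le1$,
\begin{equation}
\tau_p(M=1)=\tau_p^{(\mathrm{TDMA})}=\tau^*,\qquad\text{where}\quad\tau^*=\max\bigl\{\tau_p^{(1)},\tau_p^{(2)},\tau_p^{(3)}\bigr\}.
\end{equation}
More precisely, $K\tau^*-3\le\eta_p(K)\le K\tau^*+\frac12$ for every $K$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:greedy} and~\ref{lem:segment}, the mean sum DoF of a word is the sum of $F$ over its segments, and TDMA achieves it. It suffices to prove the bounds on $\eta_p(K)$. Since $\tau\le\frac12$ and $0\le s_a\le1$, we have $0\le g(a,0)\le\frac12$.

For the lower bound, repeat the best of the three candidate words, and fill the remaining positions, at most three, with $\D$. This gives at least $(K-3)\tau^*\ge K\tau^*-3$.

For the upper bound, put $\Delta=\tau^*-\tau\ge0$. We claim that
\begin{equation}\label{eq:claim}
g(a,b)\le(a+b)\Delta\qquad\text{for all }a,b\ge1.
\end{equation}
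This holds for $a,b\in\{1,2\}$, because
\[
g(1,1)=q^2(2\tau-1)\le0,\quad g(1,2)=g(2,1)=3\bigl(\tau_p^{(2)}-\tau\bigr),\quad g(2,2)=4\bigl(\tau_p^{(3)}-\tau\bigr).
\]
For every $j\ge1$ we have $-q^2\le(-q^2)^j\le q^4$, and so $s_2\le s_j\le s_1$. Now $g(a,b)$ is an affine function of $s_a$ when $b$ is fixed, and an affine function on $[s_2,s_1]$ is largest at an endpoint. If $a\ge3$, we can therefore replace $a$ by $1$ or $2$ without decreasing $g$. We then do the same for $b$. This yields $a',b'\in\{1,2\}$ with $a'\le a$ and $b'\le b$, such that
\[
g(a,b)\le g(a',b')\le(a'+b')\Delta\le(a+b)\Delta,
\]
which proves~\eqref{eq:claim}.

Thus a segment with $b\ge1$ contributes at most $\tau^*$ times its length. A last segment with $b=0$ contributes at most $a\tau+\frac12\le a\tau^*+\frac12$. Adding over the segments gives $\eta_p(K)\le K\tau^*+\frac12$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete. In~\cite{SKE}, the ranges of $p$ in which each candidate is best are shown by a plot. The closed forms locate them exactly.

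\begin{cor}\label{cor:thresholds}
Let $1-p_1$ and $1-p_2$ be the unique roots in $[0,1]$ of $3q^4-2q^2+2q-1$ and $q^4+2q-1$, respectively, so that $p_1\approx0.3465$ and $p_2\approx0.5254$. Repeating $\D\C\C$ is optimal for $p\le p_1$, repeating $\D\D\C\C$ is optimal for $p_1\le p\le p_2$, and repeating $\D$ is optimal for $p\ge p_2$.
\end{cor}
\begin{proof}
From~\eqref{eq:t1}--\eqref{eq:t3},
\[
\tau_p^{(2)}-\tau_p^{(3)}=\frac{q^2}{12}\,(3q^4-2q^2+2q-1),\qquad
\tau_p^{(3)}-\tau_p^{(1)}=\frac{q^2(1-q^2)}{4(1+q^2)}\,(q^4+2q-1).
\]
Both quartics increase strictly from $-1$ to $2$ on $[0,1]$; the derivative of the first has its minimum $10/9$ at $q=1/3$. At $q=1/2$ the first is negative and the second is positive, so $p_1<1/2<p_2$. The signs of the two differences now give the claim.
\end{proof}

\begin{remk}\label{rem:tail}
Lemma~\ref{lem:pair} holds if we assume only that $L=\E\log(1+|H|^2)$ is finite. Fix $\delta>0$, and perform the last subtraction in its proof only in the slots where $|B|\ge\delta$. In those slots, the remainder has second moment at most $(1+|A|^2)(1+\delta^{-2})$ given $\mathcal H$. In the other slots, it has second moment at most $1+|A|^2\pi\le(1+|A|^2)(1+P)(1+\pi/P)$, where $\pi$ is now the power of $X_j$ given $\mathcal H$. By Jensen's inequality, the second term of~\eqref{eq:two} is at most
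\[
n\bigl(L+\log(1+\delta^{-2})+\Pr(|H|<\delta)\log(1+P)+\log2\bigr),
\]
which is $n\cdot o(\log P)$ for $\delta=1/\log P$. An isolated link still has one DoF, since $\E\log(1+P|H|^2)/\log P\to1$ by dominated convergence.
\end{remk}

\begin{remk}\label{rem:gap}
The proof of Theorem~1 in~\cite{EV,SKE} asserts that a string $(1,\ldots,1,2,1,\ldots,1,0)$ with $m$ ones has per user DoF at most $\frac{m-2}{m+2}\tau_p^{(1)}+\frac4{m+2}\tau_p^{(3)}$. At $p=0$ this bound equals $1/2$. However, the string $(1,2,1,1,0)$ is the segment $\D^2\C^3$, which at $p=0$ serves users $1$, $3$ and $5$ and attains $3/5$. Such a segment must sometimes be compared with $\D\C\C$ rather than with $\D\D\C\C$. The endpoint argument for~\eqref{eq:claim} makes the right choice automatically, and shows that the theorem itself is correct as stated.
\end{remk}

\section{Conclusion}\label{sec:conclusion}
We gave a short proof of the characterization in~\cite{EV,SKE} of the average per user DoF for cell association under random link erasures. Conflicts occur only between neighbors, so a greedy schedule is optimal and can be averaged by a scalar recursion. The solution of the recursion stays between its first two values. This is why runs of length at most two suffice whenever an assignment improves on the direct one. We did not treat the separate results of~\cite{SKE} on cooperative transmission ($M\ge2$), where interference can be canceled and the two-user bound no longer holds.

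\end{document}
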